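# A short proof of the diffusion limit for random walk Metropolis on the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neal, Roberts and Yuen proved that one coordinate of the random walk Metropolis chain for a product density on $(0,1)^d$, with step size $l/d$ and time accelerated by $d^2$, converges to a reflected Langevin diffusion. The difficulty is that the acceptance probability stays random as $d\to\infty$. We give a short proof in which this randomness is removed by one telescoping identity, whose remainder is a product of independent factors. The proof needs only a $C^1$ log-density, and it extends to all symmetric proposals of finite variance.

## 1. Introduction

Let $g\in C^1[0,1]$ and $f=e^g/\int_0^1e^g$. Let $\pi(x)=\prod_{i=1}^d f(x_i)$ on $(0,1)^d$, and $\pi=0$ elsewhere. Fix $l>0$, put $\sigma=l/d$, and let $Z$ be uniform on $[-1,1]$.

The random walk Metropolis chain $(\xi(j))_{j\ge0}$ starts from $\xi(0)\sim\pi$. From $x$ it proposes $y=x+\sigma(Z_1,\dots,Z_d)$, where the $Z_i$ are independent copies of $Z$. It moves to $y$ with probability $1\wedge\pi(y)/\pi(x)$, and otherwise stays at $x$. The chain is stationary. Put
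$$
V^d_t=\xi_1(\lfloor d^2t\rfloor),\qquad f^*=\frac{f(0)+f(1)}2,\qquad a=e^{-lf^*/2},\qquad \phi=\frac{l^2a}{3}.
$$

**Theorem 1.** *As $d\to\infty$, $V^d\Rightarrow V$ in the Skorokhod topology on $D[0,\infty)$, where $V$ is the reflected diffusion on $[0,1]$ given by*
$$
dV_t=\sqrt\phi\,dB_t+\tfrac12\phi\,g'(V_t)\,dt+dL^0_t-dL^1_t,\qquad V_0\sim f. \tag{1}
$$

Here $B$ is a Brownian motion, and $L^0,L^1$ are the local times that produce reflection at $0$ and $1$.

### Previous work

For twice differentiable $g$, this is the main theorem of Neal, Roberts and Yuen [7, Theorem 2.1]. Theirs is the only proof I know of. It occupies most of a 48-page paper and uses 29 auxiliary results. It constructs four families of good sets, couples the chain to auxiliary walks on intermediate time scales, and proves a Poisson approximation for the coordinates near the boundary.

The diffusion limit for smooth targets is due to Roberts, Gelman and Gilks [9]. Its later treatments do not cover Theorem 1. The Dirichlet form proof in [10] assumes a positive differentiable density on $\mathbb R$. The results in [2] allow bounded support, but exclude a jump at its boundary. The recent unified approach in [1] treats acceptance rates and jump distances when the log acceptance ratio has a Gaussian limit.

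For discontinuous targets and general proposals of finite variance, Neal and Roberts [6] study the expected squared jump distance. The diffusion limit for Gaussian proposals is asserted without proof in [7, Section 1].

### What is new

Sections 2–4 prove Theorem 1 from four short lemmas. They use no good sets, concentration inequalities, intermediate time scales, couplings of trajectories, random time changes or Poisson approximation. The new step is the explicit corrector in Lemma 4. Section 5, which is not needed for Theorem 1, proves the limit for every symmetric proposal of finite variance.

No result of [7] is used, but three ideas come from there: the product kernel $K$ below (their "pseudo-RWH" chain), the relevance of its mean holding time $1/\Omega$, and the use of the central limit theorem to find the factor $\frac12$ in the drift. Adding a corrector to a test function is a classical method [5, 8]. Estimating errors in mean under stationarity is also the approach of [2].

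### Two standard facts

**(F1) Tightness** [3, Chapter 3, Theorem 8.6 and Remark 8.7]. A sequence of càdlàg $[0,1]$-valued processes $U^d$ is tight if, for some constant $C$ and all $t,u\ge0$,
$$
E\big[(U^d_{t+u}-U^d_t)^2\mid U^d_r,\ r\le t\big]\le C(u+d^{-2}).
$$

**(F2) Uniqueness** [3, Chapter 8, Corollary 1.2, and Chapter 4, Theorem 4.1]. Let
$$
\mathcal D=\{H\in C^2[0,1]:H'(0)=H'(1)=0\},\qquad GH=\tfrac\phi2\,(H''+g'H').
$$
There is only one law of a continuous $[0,1]$-valued process $V$ with $V_0\sim f$ such that $H(V_t)-\int_0^tGH(V_u)\,du$ is a martingale for all $H\in\mathcal D$. By Itô's formula it is the law of (1).

## 2. One step of the chain

Throughout, $d$ is large, and limits are as $d\to\infty$ unless stated otherwise. A function on $[0,1]$ is regarded as a function on the cube through the first coordinate. Norms $\|\cdot\|_p$ of functions on the cube are taken under $\pi$, and $\|\cdot\|_\infty$ is the supremum norm.

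For $x\in(0,1)$, let $\omega(x)=\Pr(x+\sigma Z\in(0,1))\ge\frac12$. Let $k(x,\cdot)$ be the law of $x+\sigma Z$ conditioned to lie in $(0,1)$. The measure $\omega(x)\,dx\,k(x,dy)$ is symmetric in $x$ and $y$. On the cube, put
$$
\Omega(x)=\prod_{i=1}^d\omega(x_i),\qquad K(x,dy)=\prod_{i=1}^dk(x_i,dy_i).
$$
Thus $\Omega$ is the probability that the proposal lies in the cube, and $K$ is its law given that it does.

Let $X\sim\pi$ be independent of $Z_1,\dots,Z_d$. Set $Y_i=X_i+\sigma Z_i$ if this lies in $(0,1)$, and otherwise draw $Y_i$ afresh from $k(X_i,\cdot)$. The triples $(X_i,Z_i,Y_i)$ are i.i.d., and $Y$ has law $K(X,\cdot)$ given $X$. Write $E_X$ for expectation given $X$, and put
$$
\Delta_i=g(Y_i)-g(X_i),\qquad S=\sum_{i=1}^d\Delta_i,\qquad T=\sigma\sum_{i=2}^dg'(X_i)Z_i,\qquad \alpha(s)=1\wedge e^s.
$$
The transition operator $P$ of the Metropolis chain satisfies
$$
(P-I)F(X)=\Omega(X)\,E_X\big[\alpha(S)\,(F(Y)-F(X))\big]. \tag{2}
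$$

**Lemma 1.** *We have $\|S-T\|_2=o(d^{-1/2})$. In particular, $\|S\|_2\to0$.*

*Proof.* The variables $R_i=\Delta_i-\sigma g'(X_i)Z_i$ are i.i.d. and uniformly $O(\sigma)$. They are uniformly $o(\sigma)$ on the event $Y_i=X_i+\sigma Z_i$, which has probability $1-O(\sigma)$. Hence $ER_1^2=o(\sigma^2)$. By symmetry,
$$
E\big[\omega(X_1)(e^{\Delta_1}-1)\big]=\iint (f(y)-f(x))\,\omega(x)\,dx\,k(x,dy)=0.
$$
Since $e^{\Delta_1}-1=\Delta_1+O(\Delta_1^2)$, it follows that
$$
ER_1=E\Delta_1=E[(1-\omega(X_1))\Delta_1]+O(E\Delta_1^2)=O(\sigma^2).
$$
Therefore $E(\sum_{i\ge2}R_i)^2\le d\,ER_1^2+d^2(ER_1)^2=o(1/d)$. Finally, $S-T=\Delta_1+\sum_{i\ge2}R_i$ and $ET^2=O(1/d)$. ∎

**Lemma 2.** *For $H\in\mathcal D$,*
$$
\|(P-I)H\|_\infty=O(d^{-2})\qquad\text{and}\qquad \big\|d^2(P-I)H-a^{-1}\Omega\,GH\big\|_1\to0 .
$$

*Proof.* Put $D=H(Y_1)-H(X_1)$. With $\alpha'(s)=e^s1_{\{s<0\}}$, we have
$$
\alpha(S)=\alpha(S-\Delta_1)+\theta\Delta_1,\qquad \theta=\int_0^1\alpha'(S-t\Delta_1)\,dt\in[0,1].
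$$
Given $X$, the variables $D$ and $S-\Delta_1$ are independent. So (2) gives
$$
d^2(P-I)H(X)=l^2\,\Omega(X)\Big\{E_X[\sigma^{-2}D]\;E_X[\alpha(S-\Delta_1)]+E_X[\theta\,\sigma^{-2}\Delta_1D]\Big\}. \tag{3}
$$
It suffices to show that the two terms in braces are uniformly bounded, and that they equal $\frac16H''(X_1)$ and $\frac16(g'H')(X_1)$ respectively, up to $o(1)$ in $L^1$.

*First term.* If $X_1\in[\sigma,1-\sigma]$, Taylor's formula gives $E_X[\sigma^{-2}D]=\frac16H''(X_1)+o(1)$ uniformly. The remaining event has probability $O(\sigma)$. On it $|D|\le2\|H''\|_\infty\sigma^2$, because $H'$ vanishes at the endpoints. Also $\alpha(S-\Delta_1)\to1$ in $L^1$ by Lemma 1. This proves the claim for the first term.

*Second term.* The variable $\sigma^{-2}\Delta_1D$ is uniformly bounded, and equals $(g'H')(X_1)Z_1^2+o(1)$ in $L^1$. If $g$ is constant there is nothing more to prove. Otherwise $\sqrt d\,T$ has a nondegenerate normal limit, by the central limit theorem, while Lemma 1 gives
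$$
\sqrt d\,\sup_{0\le t\le1}|S-t\Delta_1-T|\to0\quad\text{in probability}.
$$
So with probability tending to one, all the numbers $S-t\Delta_1$ have the sign of $T$. They also tend to zero in probability, uniformly in $t$. Hence $\theta-1_{\{T<0\}}\to0$ in probability. Given $X$, the variable $T$ is symmetric and independent of $Z_1$, so
$$
E_X\big[Z_1^2\,1_{\{T<0\}}\big]=\tfrac16\Pr(T\ne0\mid X)\to\tfrac16\quad\text{in }L^1 .
$$
This proves the claim for the second term. ∎

## 3. Replacing $\Omega$ by the constant $a$

We will show that $\Omega-a$ is close to a function of the form $(P-I)v$. The only ergodic input concerns a single random walk on the half-line.

For $s>0$, let $m(s)=\Pr(s+Z>0)\in[\frac12,1]$, and let $\kappa(s,\cdot)$ be the law of $s+Z$ conditioned to be positive. Put
$$
u_n=\kappa^n(1/m-1).
$$
Then $0\le u_n\le1$, and $u_n$ vanishes on $[n+1,\infty)$.

**Lemma 3.** *As $n\to\infty$, we have $\int_0^\infty u_n^2\to0$ and $\int_0^\infty u_n\to\frac14$.*

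*Proof.* The measure $m(s)\,ds\,\kappa(s,dt)$ is symmetric. So $\kappa$ preserves $m(s)\,ds$ and is a self-adjoint contraction of $L^2(m\,ds)$. In this space,
$$
\langle u,u\mp\kappa u\rangle=\tfrac12\int_0^\infty E\big[(u(s+Z)\mp u(s))^2;\ s+Z>0\big]\,ds .
$$
If $\kappa u=\pm u$, it follows that for some $z>0$ we have $u(s+z)=\pm u(s)$ for almost all $s>0$. Then $u^2$ is periodic and integrable, so $u=0$. Thus neither $1$ nor $-1$ is an eigenvalue, and the spectral theorem gives $\kappa^n\to0$ strongly. This proves the first limit.

By invariance, $\int u_nm=\int u_0m=\int(1-m)=\frac14$. By Cauchy–Schwarz and the first limit, $\int u_n(1-m)\to0$. Adding these gives the second limit. ∎

**Lemma 4.** *Let $\psi\in C[0,1]$ and $\varepsilon>0$. There are bounded functions $v=v_d$ on $(0,1)^d$ such that $\|v\|_1=O(1)$ and*
$$
\limsup_{d\to\infty}\big\|(\Omega-a)\psi-(P-I)v\big\|_1\le\varepsilon .
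$$

*Proof.* Put $W_n=K^n(1/\Omega)$ and $w=a(W_0+\dots+W_{n-1})$. Telescoping gives $(K-I)w=aW_n-a/\Omega$, that is,
$$
\boxed{\ \Omega-a=\Omega\,(K-I)w+\Omega\,(1-aW_n).\ } \tag{4}
$$

*Step 1: the last term is small.* Since $K$ and $\Omega$ are products,
$$
W_n(x)=\prod_{i=1}^dk^n(1/\omega)(x_i).
$$
The function $k^n(1/\omega)$ is symmetric about $\frac12$. If $(n+1)\sigma<\frac12$, it equals $1+u_n(x/\sigma)$ for $x\le\frac12$, because a walk started there cannot reach the endpoint $1$ in $n+1$ steps. The coordinates of $X$ are independent. So for fixed $n$ and $p=1,2$,
$$
\begin{aligned}
E\,W_n(X)^p&=\Big(1+\frac ld\int_0^{1/(2\sigma)}\big[(1+u_n(s))^p-1\big]\big[f(\sigma s)+f(1-\sigma s)\big]\,ds\Big)^d\\
&\longrightarrow\ \exp\Big(2lf^*\int_0^\infty\big[(1+u_n)^p-1\big]\Big).
\end{aligned} \tag{5}
$$
By Lemma 3, the last expression tends to $e^{plf^*/2}=a^{-p}$ as $n\to\infty$. Expanding the square, we obtain
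$$
\lim_{n\to\infty}\lim_{d\to\infty}\|1-aW_n\|_2^2=1-2+1=0 .
$$
Fix $n$ such that $\|\psi\|_\infty\lim_d\|1-aW_n\|_2\le\varepsilon$. By (5), $\|w\|_2=O(1)$.

*Step 2: replace $\Omega(K-I)$ by $P-I$.* The measure $\Omega(x)\,dx\,K(x,dy)$ is symmetric, and $\pi(x)\le e^{l\|g'\|_\infty}\pi(y)$ for every possible move from $x$ to $y$. Since $\Omega\le1$, this gives
$$
E\big[\Omega(X)w(Y)^2\big]\le C\|w\|_2^2 \tag{6}
$$
with $C=e^{l\|g'\|_\infty}$. Now use (2), the bound $0\le1-\alpha(S)\le|S|$, Cauchy–Schwarz and Lemma 1:
$$
\|\Omega(K-I)w-(P-I)w\|_1\le E\big[|S|\,\Omega(X)\,(w(Y)+w(X))\big]\le(\sqrt C+1)\|S\|_2\|w\|_2\to0 .
$$

*Step 3: multiply by $\psi$.* Take $v=\psi w$, so that $\|v\|_1=O(1)$. By stationarity, Cauchy–Schwarz and the uniform continuity of $\psi$,
$$
\|(P-I)v-\psi\,(P-I)w\|_1\le\big\|\psi(\xi_1(1))-\psi(\xi_1(0))\big\|_2\,\|w\|_2\to0 .
$$
Multiplying (4) by $\psi$ and combining the three steps proves the lemma. ∎

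## 4. Proof of Theorem 1

*Tightness.* The function $h(x)=3x^2-2x^3$ is a homeomorphism of $[0,1]$, and both $h$ and $h^2$ lie in $\mathcal D$. For every $x$ and $j$,
$$
E\big[(h(\xi_1(j))-h(x_1))^2\mid\xi(0)=x\big]=(P^j-I)(h^2)(x)-2h(x_1)\,(P^j-I)h(x).
$$
This is at most $Cj/d^2$, by Lemma 2 and the inequality $\|(P^j-I)H\|_\infty\le j\|(P-I)H\|_\infty$. By the Markov property and (F1), the processes $h(V^d)$ are tight, and hence so are the $V^d$.

Let $V$ be a subsequential limit. Then $V_0\sim f$, and $V$ is continuous because the jumps of $V^d$ are at most $\sigma$.

*Identification.* Fix $H\in\mathcal D$ and $\varepsilon>0$. Take $v$ from Lemma 4 with $\psi=GH/a$, and put $F=H-d^{-2}v$. Lemmas 2 and 4 give
$$
d^2(P-I)F=GH+r,\qquad\limsup_d\|r\|_1\le\varepsilon .
$$
Consequently
$$
F(\xi(j))-d^{-2}\sum_{i<j}(GH+r)(\xi(i))
$$
is a martingale. Let $0\le s_1\le\dots\le s_q\le s<t$, and let $\Phi:[0,1]^q\to[-1,1]$ be continuous. For a path $y$, define
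$$
\Psi(y)=\Phi(y_{s_1},\dots,y_{s_q})\Big(H(y_t)-H(y_s)-\int_s^tGH(y_u)\,du\Big).
$$
Apply the martingale property between times $\lfloor d^2s\rfloor$ and $\lfloor d^2t\rfloor$. Since every $\xi(i)$ has law $\pi$,
$$
|E\Psi(V^d)|\le(t-s+d^{-2})\|r\|_1+2d^{-2}\big(\|v\|_1+\|GH\|_\infty\big).
$$
The functional $\Psi$ is bounded, and it is continuous at continuous paths. Hence $|E\Psi(V)|\le(t-s)\varepsilon$. As $\varepsilon$ is arbitrary, $E\Psi(V)=0$.

So $H(V_t)-\int_0^tGH(V_u)\,du$ is a martingale for every $H\in\mathcal D$. By (F2), every subsequential limit has the law of (1). This proves Theorem 1. ∎

**The optimal acceptance rate.** Lemma 4 with $\psi=1$ gives $E\Omega(X)\to a$, since $(P-I)v$ has mean zero. By Lemma 1, the mean acceptance rate $E[\Omega(X)\alpha(S)]$ also tends to $a$. The speed $\phi$ is largest at $l=4/f^*$, where $a=e^{-2}$. This recovers [7, Corollary 2.2].

## 5. General proposals

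**Theorem 2.** *Let $Z$ be any symmetric random variable with $0<EZ^2<\infty$. Then Theorem 1 holds with*
$$
a=\exp(-lf^*E|Z|),\qquad\phi=l^2a\,EZ^2 .
$$
*In particular, the optimal acceptance rate is again $e^{-2}$.*

*Proof.* Keep all other definitions. The constant $\frac16$ in Lemma 2 becomes $\frac12EZ^2$, and the constant $\frac14$ in Lemma 3 becomes $\frac12E|Z|$. We supply the steps that used $|Z|\le1$.

For large $d$ we have $\omega\ge\Pr(0\le\sigma Z<\frac12)\ge\frac13$. Also
$$
\int_0^1(1-\omega)=E\big[\sigma|Z|\wedge1\big]=\sigma\,(E|Z|+o(1)). \tag{7}
$$
Put $N=(Y_1-X_1)/\sigma$. Given $X$, the law of $N$ is at most three times the law of $Z$. Hence $E_XN^2\le3EZ^2$, and $N^2$ is uniformly integrable as $d$ varies. By (7), $\Pr(N\ne Z_1)=O(\sigma)$. It follows that for every $\chi\in C^1[0,1]$,
$$
\sigma^{-1}\big(\chi(Y_1)-\chi(X_1)\big)-\chi'(X_1)Z_1\to0\quad\text{in }L^2. \tag{8}
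$$

*Lemma 1.* The bounds $ER_1^2=o(\sigma^2)$ and $E\Delta_1^2=O(\sigma^2)$ follow from (8). The bound $E[(1-\omega(X_1))\Delta_1]=O(\sigma^2)$ follows from (7) and the uniform bound $E_X|\Delta_1|=O(\sigma)$. Since $\Delta_1$ is still bounded, the rest of the proof is unchanged.

*Lemma 2.* The second term in (3) is uniformly bounded because $E_XN^2$ is. Its limit is found as before, using (8) for $g$ and $H$.

For the first term, consider the Taylor remainder $\sigma^{-2}(D-\sigma H'(X_1)N)$. Its absolute value is at most $\frac12\|H''\|_\infty N^2$, and by uniform integrability it equals $\frac12H''(X_1)Z_1^2+o(1)$ in $L^1$. To handle the linear part, put $\rho=X_1\wedge(1-X_1)$. Then $|H'(X_1)|\le\|H''\|_\infty\rho$. Since $EZ=0$, we also have $|E_XN|\le3E_X[|Z_1|;\sigma|Z_1|\ge\rho]$. Hence
$$
\sigma^{-1}|H'(X_1)\,E_XN|\le3\|H''\|_\infty\,E_X\big[Z_1^2;\ \sigma|Z_1|\ge\rho\big],
$$
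which is uniformly bounded and tends to zero in $L^1$.

*Lemma 3.* The functions $u_n$ need not have compact support. However, $\int(1-m)=\frac12E|Z|$, so $1-m$ and $u_0$ lie in $L^1\cap L^2$. The proof applies as written.

*Lemma 4.* Only (5) and (6) need new arguments. The first line of (5) holds with $u_n$ replaced by
$$
u_n^d(s)=k^n(1/\omega-1)(\sigma s)\in[0,2].
$$
We have $\omega(\sigma s)\to m(s)$. Induction on $n$ and bounded convergence then give $u^d_n(s)\to u_n(s)$ for each $s>0$. By symmetry about $\frac12$, invariance of $\omega\,dx$ under $k$, and (7),
$$
\int_0^{1/(2\sigma)}u^d_n(s)\,\omega(\sigma s)\,ds=\frac1{2\sigma}\int_0^1(1-\omega)\to\tfrac12E|Z|=\int_0^\infty u_nm .
$$
By Scheffé's lemma, the integrand on the left, extended by zero, converges to $u_nm$ in $L^1(0,\infty)$. The integrand in (5) is this function times a uniformly bounded factor that converges pointwise. So the limit in (5) holds.

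For (6), note that $f(x)\le f(y)(1+c|x-y|)$ for $x,y\in(0,1)$ and some constant $c$. Thus the density of the proposal $X+\sigma(Z_1,\dots,Z_d)$ at a point $y$ of the cube is at most
$$
\pi(y)\,(1+c\sigma E|Z|)^d\le e^{clE|Z|}\,\pi(y).
$$
Integrating against $w(y)^2$ gives (6).

*Section 4.* The bound on the jumps was used only to show that the limit is continuous. For $\eta>0$, the probability that $V^d$ has a jump larger than $\eta$ by time $t$ is at most $td^2\Pr(|Z|>\eta d/l)$. This tends to zero because $EZ^2<\infty$, so the limit is again continuous [4, Proposition VI.3.26]. ∎
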